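\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm,enumerate}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem*{claim*}{Claim}
\def\dsg{\operatorname{\mathsf{D}_{sg}}}
\def\db{\operatorname{\mathsf{D}^b}}
\def\D{\operatorname{\mathsf{D}}}
\def\coh{\operatorname{\mathsf{coh}}}
\def\Ext{\operatorname{\mathsf{Ext}}}
\def\Tor{\operatorname{\mathsf{Tor}}}
\def\Hom{\operatorname{\mathsf{Hom}}}
\def\Ker{\operatorname{\mathsf{Ker}}}
\def\Spec{\operatorname{Spec}}
\def\Sym{\operatorname{Sym}}
\def\ord{\operatorname{ord}}
\def\opp{\operatorname{o}}
\def\e{\operatorname{e}}
\def\RG{\mathbf{R}\Gamma}
\def\lten{\otimes^{\mathbf{L}}}
\def\CC{\mathbb{C}}
\def\PP{\mathbb{P}}
\def\OO{\mathcal{O}}
\def\A{\mathcal{A}}
\def\NN{\mathcal{N}}
\def\LL{\mathcal{L}}
\def\J{\mathcal{J}}
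\def\K{\mathsf{K}}
\def\m{\mathfrak{m}}
\begin{document}
\title[Two-sided bounds for dimensions]{Two-sided bounds for dimensions of derived and singularity categories}
\author{Claude}
\date{Autonomous unpublished manuscript}
\thanks{2020 {\em Mathematics Subject Classification.} Primary 13D09; Secondary 13C14, 14F08, 18G80}
\thanks{{\em Key words and phrases.} dimension of triangulated category, derived category, singularity category, generic projection, family of modules}
\begin{abstract}
We attach an elementary invariant $\kappa$ to every finitely generated commutative complex algebra and prove that, up to absolute constants, the dimension of its bounded derived category lies between $\kappa$ and $\kappa^4$.
For a Gorenstein algebra the same holds for the larger of the Krull dimension and the dimension of the singularity category.
Consequently, the dimension of the derived category grows at most polynomially on passing to a quotient ring, and a large dimension is always detected by a family of modules of finite length.
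\end{abstract}
\maketitle

\section{Results}

The dimension of a triangulated category, due to Bondal, Van den Bergh and Rouquier \cite{BV,R}, is the least $n$ such that some object builds the whole category in $n$ steps of taking cones, with direct sums, direct summands and shifts allowed freely.
For a commutative noetherian ring $R$ the basic examples are the bounded derived category $\db(R)$ of finitely generated modules and its quotient by the perfect complexes, the singularity category $\dsg(R)$ of Buchweitz \cite{B}.
Both dimensions are finite when $R$ is quasi-excellent of finite Krull dimension \cite{A}, and one would like to know which property of $R$ decides how large they are.

Explicit upper bounds are given by the Loewy length for an artinian ring \cite{R}, and by Ballard, Favero and Katzarkov \cite{BFK} for an isolated hypersurface singularity.
Dao and Takahashi \cite{DT} treat Cohen-Macaulay isolated singularities, using Loewy lengths and multiplicities attached to the Noether different; see \cite{DM,ET,L} for extensions.
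Lower bounds are given by the Krull dimension in the case of $\db(R)$ \cite{Mi,R}, by the codimension of a complete intersection \cite{BIKO}, and by families of modules \cite{O}.
These estimates can be arbitrarily far apart.
For instance, the upper bounds of \cite{BFK,DT} for $\CC[[x,y]]/(x^2+y^n)$ tend to infinity with $n$, while its singularity category has dimension zero.

In this paper we bound the dimension from both sides by a single invariant, with no hypothesis on the singularities in the case of the derived category.

\begin{thm}\label{main}
Let $R$ be a nonzero finitely generated commutative $\CC$-algebra.
\begin{enumerate}[\rm(1)]
\item
There are inequalities
$$
\tfrac15\kappa(R)-1\le\dim\db(R)\le7000\,\kappa(R)^4.
$$
\item
If $R$ is Gorenstein, then
$$
\tfrac15\kappa(R)-1\le\max\{\dim R,\,\dim\dsg(R)\}\le7000\,\kappa(R)^4.
$$
\end{enumerate}
\end{thm}

The invariant $\kappa$, like the Noether different, comes from a multiplication map.
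Let $T=\CC[t_1,\dots,t_s]\to R$ be a finite homomorphism from a polynomial ring, not necessarily injective, and let $\mu:R\otimes_TR\to R$ be the multiplication.
We define $\kappa(R)$ as the least positive integer $s$ for which such a homomorphism can be chosen with
$$
(\Ker\mu)^{s^2}=0.
$$
Geometrically, one asks for a finite map from $\Spec R$ to affine $s$-space whose scheme of double points is a thickening of the diagonal of order at most $s^2$.
Thus $\dim R\le\kappa(R)\le n$ if $R$ is generated by $n\ge1$ elements.
It can be much smaller than $n$: a local algebra of Loewy length $l$ has $\kappa\le\lceil\sqrt{2l}\,\rceil$.

We do not claim that the exponent $4$ is optimal, and we do not know whether it can be replaced by $1$.
The Krull dimension cannot be omitted in (2), as nondegenerate quadric cones show.
Our proofs use that $\CC$ is uncountable and of characteristic zero.

The invariant $\kappa$ behaves well under operations that are hard to follow on derived categories, which gives the next result.

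\begin{cor}\label{quot}
There is an absolute constant $c$ such that the following hold for all nonzero finitely generated commutative $\CC$-algebras $R$ and $R'$.
\begin{enumerate}[\rm(1)]
\item
For every proper ideal $I$ of $R$ one has $\dim\db(R/I)\le c\,(\dim\db(R)+1)^4$.
\item
One has $\dim\db(R\otimes_\CC R')\le c\,(\dim\db(R)+\dim\db(R')+2)^4$.
\item
If $R$ is Gorenstein, then $\dim\db(R)\le c\,(\max\{\dim R,\dim\dsg(R)\}+1)^4$.
\end{enumerate}
\end{cor}

The bound in (1) is independent of $I$.
Nothing of this kind holds for noncommutative algebras: the Beilinson algebra of $\PP^n$ has a derived category of dimension $n$, and it is a quotient of a hereditary algebra.

The proof of Theorem \ref{main} also gives a converse to Oppermann's lower bound \cite{O}.
Let $R$ be a commutative noetherian $\CC$-algebra.
By a {\em family} of $R$-modules over a smooth affine variety $B=\Spec P$ we mean an $R\otimes_\CC P$-module $N$ which is finitely generated and projective over $P$.
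For a closed point $b\in B$ with residue field $\CC_b$, put $N_b=N\otimes_P\CC_b$.
The exact functor $N\otimes_P-$ induces maps
$$
\textstyle\bigwedge^j\mathrm{T}_bB=\Ext_P^j(\CC_b,\CC_b)\to\Ext_R^j(N_b,N_b),
$$
the powers of the Kodaira-Spencer map.
Let $\opp(R)$ be the supremum of the integers $j$ such that, for some family, this map is nonzero for all $b$ in a nonempty open subset of $B$.

\begin{cor}\label{fam}
There is an absolute constant $c$ such that every nonzero finitely generated commutative $\CC$-algebra $R$ satisfies
$$
\opp(R)\le\dim\db(R)\le c\,(\opp(R)+1)^4.
$$
\end{cor}

Finally we return to the rings studied in \cite{DT}.
For a complete local $\CC$-algebra $(R,\m)$ with residue field $\CC$, put $\kappa(R)=\sup_n\kappa(R/\m^n)$.

\begin{cor}\label{loc}
Let $(R,\m)$ be a complete Cohen-Macaulay local $\CC$-algebra with residue field $\CC$ which is an isolated singularity.
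\begin{enumerate}[\rm(1)]
\item
One has $\dim\dsg(R)\le7000\,\kappa(R)^4$.
If $R$ is Gorenstein, then also $\frac15\kappa(R)-1\le\max\{\dim R,\dim\dsg(R)\}$.
\item
Let $I$ be an $\m$-primary ideal contained in the sum of the Noether differents of $R$, with multiplicity $\e(I)$.
Then $\dim\dsg(R)\le7000\,(2\log_2\e(I)+1)^3$.
\end{enumerate}
\end{cor}

The corresponding bound in \cite[Theorem 1.1(2)]{DT} is $\e(I)-1$.

\section{Proofs}

For the notation $\langle G\rangle_n$ we follow \cite{R}.
Varieties are irreducible and quasi-projective over $\CC$, and an unadorned tensor product of algebras is taken over $\CC$.
We write $\delta x=x\otimes1-1\otimes x$.
An {\em $(r,m)$-projection} of a finitely generated $\CC$-algebra $A$ is a finite homomorphism $T=\CC[t_1,\dots,t_r]\to A$ such that the $m$-th power of the kernel of $A\otimes_TA\to A$ is zero.
If one exists, then so does an $(r',m')$-projection for all $r'\ge r$ and $m'\ge m$, since new variables may be sent to zero.

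We first show that an $(r,m)$-projection bounds the dimension (Proposition \ref{upper}), and then that the absence of large families produces one (Proposition \ref{lower}).
The second assertion of the following lemma is of Brian\c{c}on-Skoda type; compare the use of derived splittings in \cite{MMRS}.

\begin{lem}\label{split}
Let $T$ be a polynomial ring over $\CC$ in $w$ variables, and let $\pi:Y\to\Spec T$ be a projective, surjective, generically finite morphism from a smooth variety.
\begin{enumerate}[\rm(1)]
\item
The natural morphism $T\to\RG(Y,\OO_Y)$ splits in $\D(T)$.
\item
If an element $u$ of a commutative $T$-algebra $Q$ vanishes in $Q\otimes_T\OO_Y$, then $u^{w+1}=0$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) We have $\omega_T\cong T$, and the composite $\omega_T\to\RG(Y,\pi^*\omega_T)\to\RG(Y,\omega_Y)\to\omega_T$ of pullback and trace is multiplication by $\deg\pi$.

(2) Cover $Y$ by $w+1$ affine open sets.
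For every intersection $U$ of them, $\Tor^T_*(Q,\OO(U))$ is a module over $Q\otimes_T\OO(U)$, so it is killed by $u$.
The \v{C}ech complex has $w+1$ terms, and hence $u^{w+1}$ kills the homology of $Q\lten_T\RG(Y,\OO_Y)$.
By (1), this homology has $Q$ as a direct summand.
\end{proof}

The next lemma combines Rouquier's method of resolving the diagonal \cite{R} with a variant of the sheaves of Auslander algebras used by Kuznetsov and Lunts \cite{KL}.

\begin{lem}\label{snc}
Let $Y$ be a smooth variety of dimension $w$, and let $D$ be an effective divisor whose support has simple normal crossings.
Then $\db(\coh D)=\langle G\rangle_{6w}$ for some coherent sheaf $G$ on $D$.
\end{lem}

\begin{proof}
Write $D=\sum a_iE_i$ with $a_i>0$.
Let $\Gamma_i$ be the sheaf of matrix algebras whose $(p,q)$-entry is $\OO_Y(-\max\{p-q,0\}E_i)$ for $0\le p,q\le a_i$, and let $\Gamma$ be the tensor product of the $\Gamma_i$ over $\OO_Y$.

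We first check that the stalk of $\Gamma$ at a closed point $y$ has global dimension at most $2w$.
Let $x_1,\dots,x_w$ be a regular system of parameters of $O=\OO_{Y,y}$ such that the components through $y$ are $E_i=\{x_i=0\}$ for $1\le i\le h$.
The other factors $\Gamma_i$ are full matrix algebras at $y$ and may be dropped.
Fix $i\le h$, and let $C_q$ be the $q$-th column of $\Gamma_{i,y}$, a projective module.
Comparing entries, we see for $0<q<a_i$ that
$$
C_{q-1}\cap x_iC_{q+1}=x_iC_q,\qquad C_q/(C_{q-1}+x_iC_{q+1})\cong O/(x_i),
$$
where the quotient is concentrated in the $q$-th entry.
For $q=0$ and $q=a_i$ the corresponding modules are $C_0/x_iC_1$ and $C_{a_i}/C_{a_i-1}$.
So each of these modules has a projective resolution of length at most two.
Choose one of the resolutions for each $i\le h$, and tensor them over $O$ with each other and with the Koszul complex on $x_{h+1},\dots,x_w$.
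As $x_1,\dots,x_w$ is a regular sequence, we obtain a projective resolution of length at most $2w$ of a simple $\Gamma_y$-module.
All simple modules arise in this way, which proves the bound.

The rows and columns of $\Gamma$ are indexed by the divisors $F$ with $0\le F\le D$; let $e_F$ be the diagonal idempotents.
Put $\J=\Gamma e_0\Gamma$ and $\Lambda=\Gamma/\J$.
The $F$-th row of $\J$ is $\OO_Y(-F)\otimes_{\OO_Y}e_0\Gamma$.
Hence $\J$ is locally projective as a right module, $\Lambda$ is a coherent $\OO_D$-algebra, and $e\Lambda e=\OO_D$ for $e=e_D$.
Since $\J^2=\J$, it follows that $\Tor^{\Gamma_y}_{>0}(\Lambda_y,M)=0$ for every $\Lambda_y$-module $M$.
Thus $\Lambda_y\otimes_{\Gamma_y}-$ takes a projective resolution of $M$ over $\Gamma_y$ to one over $\Lambda_y$, and $\Lambda_y$ has global dimension at most $2w$.

Now consider $\Lambda^{\rm e}=\Lambda\boxtimes\Lambda^{\rm op}$ on $D\times D$.
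Its simple modules are tensor products of simple modules, so its stalks have global dimension at most $4w$.
By the local-to-global spectral sequence, $\Ext^{6w}$ vanishes between coherent $\Lambda^{\rm e}$-modules.
Let $\LL$ be an ample line bundle on $D$, and resolve the diagonal bimodule $\Lambda$ by finite direct sums of modules $\Lambda^{\rm e}\otimes(\LL^{-n}\boxtimes\LL^{-n})$.
Then $\Lambda$ is a direct summand, in the derived category, of the complex formed by the first $6w$ terms.
Apply the exact functor $e(-)e$.
We find that the structure sheaf of the diagonal of $D$ is a direct summand of a complex with $6w$ terms, each of which is a finite direct sum of sheaves $G_\alpha\boxtimes H_\alpha$ with $G_\alpha,H_\alpha$ coherent.

The integral transform with kernel $G_\alpha\boxtimes H_\alpha$ sends a complex $X$ to $G_\alpha\otimes_\CC\RG(D,H_\alpha\lten X)$.
Therefore every $X\in\db(\coh D)$ is a direct summand of an iterated extension of $6w$ possibly infinite direct sums of shifts of the $G_\alpha$.
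On a noetherian scheme this implies $X\in\langle\bigoplus_\alpha G_\alpha\rangle_{6w}$; see \cite[Remark 2.8]{LO}, which is based on \cite{N}.
\end{proof}

Over a valuation ring, a nilpotent diagonal forces every element to be close to a scalar.
It is essential that the exponent below does not depend on $n$.

\begin{lem}\label{val}
Let $V\supseteq\CC$ be a valuation ring with algebraically closed fraction field.
Let $Q$ be a commutative $V$-algebra which is a finitely presented torsion $V$-module, and assume that $(\delta x)^m=0$ in $Q\otimes_VQ$ for all $x\in Q$.
Then for any $x_1,\dots,x_n\in Q$ there are $\rho_1,\dots,\rho_n\in V$ such that the ideal $(x_1-\rho_1,\dots,x_n-\rho_n)^{32m}$ of $Q$ is zero.
\end{lem}

\begin{proof}
We may assume $Q\ne0$.
As a $V$-module, $Q$ is a finite direct sum of quotients of $V$ by principal ideals.
The smallest of these ideals, say $(a)$, is the kernel of $V\to Q$.
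Since $(a)$ is the annihilator of $1$, the coordinate of $1$ in some summand $V/(a)$ is a unit.
So there is a $V$-linear map $\lambda:Q\to V/(a)$ with $\lambda(1)=1$.
The same reasoning applies to any quotient of $Q$ by a principal ideal.
Choose $\theta\in V$ with $\theta^{2m}=a$.

We show that each $x\in Q$ satisfies $(x-\rho)^{8m}=0$ for some $\rho\in V$.
Applying $1\otimes\lambda$ to $(\delta x)^m=0$ gives a monic polynomial $p\in V[X]$ of degree $m$ with $p(x)=0$.
Its roots lie in $V$.
Grouping them by their classes modulo $\theta$, we factor $p=p_1\cdots p_l$.
Let $\mathfrak{q}$ be the ideal of $V[X]$ generated by $p/p_1,\dots,p/p_l$.
We claim that $\theta^{\deg f}p/f\in\mathfrak{q}$ for every monic divisor $f$ of $p$.
This is clear if $f$ divides some $p_i$.
Otherwise $f$ has roots $\sigma,\sigma'$ such that $\sigma'-\sigma$ divides $\theta$, and the claim follows by induction on $\deg f$ from
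$$
(\sigma'-\sigma)\,p/f=(X-\sigma)\,p/f-(X-\sigma')\,p/f.
$$
In particular, $\theta^m\in\mathfrak{q}$.

Put $Q_i=Q/(p_i(x))$, let $(a_i)$ be the kernel of $V\to Q_i$, and fix $i$ such that $(a_i)$ is smallest.
Then $a_i\in p_k(x)Q$ for all $k$, so $a_i$ kills $(p/p_k)(x)$ for all $k$.
Hence $a_i\theta^m=0$ in $Q$, which means that $a_i\in(\theta^m)$.
Let $\rho$ be a root of $p_i$.
All roots of $p_i$ are congruent to $\rho$ modulo $\theta$, so the ideal $\mathfrak{r}=(\theta,x-\rho)$ of $Q_i$ satisfies $\mathfrak{r}^m=\theta\mathfrak{r}^{m-1}$.
It follows that $(x-\rho)^{3m}=0$ in $Q_i$.
In $Q\otimes_VQ_i$ the element $(x-\rho)\otimes1=\delta x+1\otimes(x-\rho)$ therefore has zero $4m$-th power.
Applying a retraction $Q_i\to V/(a_i)$ to the second factor, we get $(x-\rho)^{4m}\in a_iQ\subseteq\theta^mQ$.
Thus $(x-\rho)^{8m}=0$.

Choose such an element $\rho=\rho(x)$ for every $x\in Q$, and put $\rho_i=\rho(x_i)$.
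As $V$ is a valuation ring, $\mathfrak{a}=\{v\in V\mid v^{24m}\in(a)\}$ is an ideal.
It contains $\rho(x+y)-\rho(x)-\rho(y)$ for all $x,y\in Q$, because the image of this element in $Q$ is a sum of three elements with zero $8m$-th power.
Hence $\rho(\sum c_ix_i)\equiv\sum c_i\rho_i$ modulo $\mathfrak{a}$ for all positive integers $c_1,\dots,c_n$, and so $(\sum c_i(x_i-\rho_i))^{32m}=0$.
In characteristic zero this forces every monomial of degree $32m$ in the $x_i-\rho_i$ to vanish.
\end{proof}

\begin{prop}\label{sec}
Let $T\to A$ be a $(w,m)$-projection which is not injective.
Then there exist a morphism $Y\to\Spec T$ as in Lemma \ref{split} and a coherent ideal $\NN$ of $\A=A\otimes_T\OO_Y$ such that $\NN^{96m}=0$ and $\A/\NN\cong\OO_D$ as $\OO_Y$-algebras, where $D$ is an effective divisor whose support has simple normal crossings.
\end{prop}

\begin{proof}
Let $x_1,\dots,x_n$ generate the $T$-algebra $A$, and let $\Omega$ be an algebraic closure of the fraction field of $T$.
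For each valuation ring $V$ of $\Omega$ containing $T$, Lemma \ref{val} applies to $A\otimes_TV$, and its conclusion holds already over a finitely generated $T$-subalgebra of $V$.
The space of these valuation rings is quasi-compact \cite[Theorem 10.5]{Ma}.
So there are finitely many finitely generated $T$-algebras $T_\alpha\subseteq\Omega$ and elements $\rho_{\alpha i}\in T_\alpha$ such that every $V$ contains some $T_\alpha$, and
$$
(x_1-\rho_{\alpha1},\dots,x_n-\rho_{\alpha n})^{32m}=0\quad\text{in }A\otimes_TT_\alpha.
$$
Let $Y$ be an integral projective $T$-scheme whose function field is generated by the $T_\alpha$ and which dominates a projective closure over $T$ of each $\Spec T_\alpha$.
The preimages $U_\alpha$ of the $\Spec T_\alpha$ cover $Y$, since every point of $Y$ is the center of some $V$.

The kernel of $\OO_Y\to\A$ is a nonzero ideal, and on $U_\alpha\cap U_\beta$ it contains $(\rho_{\alpha i}-\rho_{\beta i})^{64m}$.
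Replace $Y$ by a resolution of singularities on which this ideal generates an invertible ideal $\OO_Y(-Z)$, and put $Z'=\lceil Z/64m\rceil$.
Then $\OO_Y(-Z')$ contains the differences $\rho_{\alpha i}-\rho_{\beta i}$, and its $64m$-th power kills $\A$.
Hence the ideals of $\A|_{U_\alpha}$ generated by $\OO_Y(-Z')$ and the $x_i-\rho_{\alpha i}$ glue to an ideal $\NN$ with $\NN^{96m}=0$.
The map $\OO_Y\to\A/\NN$ is surjective with nonzero kernel.
Pulling everything back to a log resolution of this kernel completes the proof.
\end{proof}

As in \cite{DT}, we now realize a module as a direct summand of a Koszul complex and filter the homology, but the Koszul complex is formed on $Y$.

\begin{prop}\label{upper}
If $A$ has an $(r,m)$-projection, then
$$
\dim\db(A)<1152\,m(r+1)(r+2).
$$
\end{prop}

\begin{proof}
Put $w=r+1$.
Adding a variable which maps to zero, we get a $(w,m)$-projection $T\to A$ which is not injective.
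Take $Y,\A,\NN,D$ as in Proposition \ref{sec}, and $G$ as in Lemma \ref{snc}.
The homomorphism $A\to\Gamma(Y,\A/\NN)$ defines a morphism $g:D\to\Spec A$ over $T$, which is proper.
Put $G'=\mathbf{R}g_*G\in\db(A)$.

Let $M$ be a finitely generated $A$-module, and consider the Koszul complex
$$
K=\K(\delta t_1,\dots,\delta t_w;\,M\otimes_\CC\OO_Y)
$$
of $A\otimes_\CC\OO_Y$-modules.
We have $\RG(Y,K)\cong M\lten_T\RG(Y,\OO_Y)$ in $\D(A)$, and this contains $M$ as a direct summand by Lemma \ref{split}(1).
The complex $K$ has at most $w+1$ nonzero homology sheaves.
They are killed by the $\delta t_i$, so they are coherent $\A$-modules, and the powers of $\NN$ filter each of them by at most $96m$ coherent $\OO_D$-modules.
The functor $\RG(Y,-)$ sends a coherent $\OO_D$-module into $\langle G'\rangle_{6w}$.
Therefore $M\in\langle G'\rangle_{576mw(w+1)}$.

Finally, a bounded complex is an extension of its complex of boundaries by its complex of cycles, both with zero differential.
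Hence $\db(A)=\langle G'\rangle_{1152mw(w+1)}$.
\end{proof}

We turn to the lower bounds.
The following lemma is a form of Oppermann's argument \cite{O}; we include a proof for our setting.

\begin{lem}\label{ghost}
Let $R$ be a nonzero commutative noetherian $\CC$-algebra of finite Krull dimension $d$.
Then $\opp(R)\le\dim\db(R)$.
If $R$ is Gorenstein, then $\opp(R)\le\max\{d,\dim\dsg(R)\}$.
\end{lem}

\begin{proof}
Let $N$ be a family over $B=\Spec P$ for which the map $\bigwedge^j\mathrm{T}_bB\to\Ext^j_R(N_b,N_b)$ is nonzero for all $b$.
Let $\mathcal{T}$ be either $\db(R)$ or, when $R$ is Gorenstein and $j>d$, the category $\dsg(R)$.
In both cases $\Hom_\mathcal{T}(N_b,N_b[j])=\Ext_R^j(N_b,N_b)$; see \cite[Chapter 6]{B} for the second.
Given $G\in\mathcal{T}$, it suffices to find $b$ with $N_b\notin\langle G\rangle_j$.

Let $F$ be a projective resolution of $G$ in the first case and a complete resolution in the second, with finitely generated terms.
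Then $X=\Hom_R(F,N)$ is a complex of finitely generated projective $P$-modules, and $X\otimes_PL$ computes $\Hom_\mathcal{T}(G,(N\otimes_PL)[*])$ for every $P$-module $L$ of finite length.
Since $\CC$ is uncountable, there is a closed point $b$ at which the cokernels of all the differentials of $X$ are free.
The complex $X$ splits at $b$, so the homology of $X\otimes_PL$ is an exact functor of modules $L$ supported at $b$.
Consequently, for each $\xi\in\Ext^1_P(\CC_b,\CC_b)$, the induced morphism $N_b\to N_b[1]$ is zero on $\Hom_\mathcal{T}(G[i],-)$ for all $i$.
Some composite of $j$ such morphisms is nonzero, and the ghost lemma \cite[Lemma 4.11]{R} shows $N_b\notin\langle G\rangle_j$.
\end{proof}

Our families will come from families of truncated arcs.
A derivation of a ring $P$ acts on $P[t]/(t^\nu)$ coefficientwise.

\begin{lem}\label{arc}
Let $A$ be a quotient of a commutative noetherian $\CC$-algebra $R$, and let $S=\CC[z_1,\dots,z_n]\to A$ be a finite homomorphism.
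Let $B=\Spec P$ be a smooth affine variety and $\gamma:S\to P[t]/(t^\nu)$ a homomorphism, and put $N=A\otimes_SP[t]/(t^\nu)$.
Assume the following.
\begin{enumerate}[\rm(a)]
\item
The $P$-module $t^{\nu-1}N$ is not torsion.
\item
For some derivations $\xi_1,\dots,\xi_{2j}$ of $P$, the matrix $(\xi_p\gamma(z_q))$ over $P[t]/(t^\nu)$ has a nonzero minor of size $2j$.
\end{enumerate}
Then $\opp(R)\ge j$.
\end{lem}

\begin{proof}
Shrinking $B$, we may assume that $N$ is free over $P$, that the minor is nonzero at every closed point $b$, and, by (a), that $M=P[t]/(t^\nu)$ is a direct summand of the $P[t]$-module $N$.
Since $S$ acts on $N$ through $\gamma$, this is a direct summand of families of $S[t]$-modules.

The fiber $M_b$ is the quotient of $S[t]$ by the regular sequence consisting of $t^\nu$ and the $z_q-\gamma(z_q)(b)$.
Hence $\Ext^*_{S[t]}(M_b,M_b)$ is the exterior algebra of the free $M_b$-module with the basis dual to this sequence.
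In this basis the Kodaira-Spencer class of $\xi_p$ has, up to sign, the coordinates $0$ and $\xi_p\gamma(z_q)(b)$.
By (b), the product of these $2j$ classes is nonzero.
So the product $\xi_1\cdots\xi_{2j}$ has nonzero image in $\Ext_{S[t]}^{2j}(N_b,N_b)$.

To remove the variable $t$, we note that if $f:L\to L'$ and $f':L'\to L''$ are morphisms in $\D(S[t])$ which vanish in $\D(S)$, then $f'f=0$.
Indeed, there is an exact triangle
$$
S[t]\otimes_SL\to S[t]\otimes_SL\to L\rightsquigarrow.
$$
By adjunction, $f$ vanishes on $S[t]\otimes_SL$ and so factors through $(S[t]\otimes_SL)[1]$.
By adjunction again, $f'$ kills every morphism from this object to $L'$.

Thus, for every $b$, one of $\xi_1\cdots\xi_j$ and $\xi_{j+1}\cdots\xi_{2j}$ has nonzero image in $\Ext_S^j(N_b,N_b)$.
As $S\to A$ lifts to $S\to R$, its image in $\Ext_R^j(N_b,N_b)$ is nonzero too.
\end{proof}

Let $A$ be a quotient of $\Sym W$, where $W$ is a finite-dimensional vector space.
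For a subspace $H\subseteq W$ we denote by $(\delta H)$ the ideal of $A\otimes A$ generated by the $\delta z$ with $z\in H$.
The next lemma allows us to work with only $r+1$ variables at a time.

\begin{lem}\label{gen}
Let $\dim A\le r<\dim W$.
Assume that, whenever $U\subseteq W$ is a subspace of dimension $r+1$ such that $A$ is finite over $\Sym U$, one has $(\delta U)^m\subseteq(\delta H)$ for a general hyperplane $H\subset U$.
Then $A$ has an $(r,m)$-projection.
\end{lem}

\begin{proof}
By Noether normalization, $A$ is finite over the subalgebra generated by $r$ or more general elements of $W$.
So the tuples $(z_1,\dots,z_r,y)$ with $(\delta y)^m\in(\delta z_1,\dots,\delta z_r)$ are dense in $W^{r+1}$.
They contain a nonempty open set.
Indeed, let $Q$ be the universal quotient $(A\otimes A)/(\delta z_1,\dots,\delta z_r)$ over $W^{r+1}$, and put $u=(\delta y)^m\in Q$.
Over a nonempty open set both $uQ$ and $Q/uQ$ are free, and there $u$ vanishes in all fibers or in none.

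Now fix general $z_1,\dots,z_r$, and let $T\to A$ be the finite homomorphism which they define.
The polynomial map $W\to A\otimes_TA$ given by $y\mapsto(\delta y)^m$ vanishes on a nonempty open set, hence everywhere.
By polarization, $\delta y_1\cdots\delta y_m=0$ for all $y_1,\dots,y_m\in W$.
The elements $\delta y$ generate the kernel of $A\otimes_TA\to A$, and we are done.
\end{proof}

The following proposition is the central step.
Its proof chooses a direction of projection away from the secant directions of long arcs, in the manner of the classical generic projection of a curve singularity \cite{T}.

\begin{prop}\label{lower}
Let $R$ be a commutative noetherian $\CC$-algebra and $j$ an integer with $\opp(R)<j$.
Then every nonzero quotient $A$ of $R$ which is finitely generated over $\CC$ has a $(4j-1,18j^2)$-projection.
In particular, $\kappa(A)\le5j$.
\end{prop}

\begin{proof}
Put $d=\dim A$, and let $\mathfrak{p}$ be a prime ideal of $A$ with $\dim A/\mathfrak{p}=d$.
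There are a homomorphism $T=\CC[t_1,\dots,t_d]\to R$ and a nonzero element of $A/\mathfrak{p}$ whose inversion yields an \'etale $T$-algebra $P$.
Regard $P$ as a family of $R$-modules over $\Spec P$.
The isomorphism $\Ext^d_P(\CC_b,\CC_b)\to\Ext^d_T(\CC_b,\CC_b)$ factors through $\Ext^d_R(\CC_b,\CC_b)$, so $d\le\opp(R)<j$.

Put $r=4j-1$, and write $A$ as a quotient of $\Sym W$ with $\dim W>r$.
We verify the hypothesis of Lemma \ref{gen}.
Let $U\subseteq W$ be a subspace of dimension $r+1$ such that $A$ is finite over $S=\Sym U$.
Then $Q=A\otimes A$ is a finitely generated torsion module over $S\otimes S$.
Choose a projective birational morphism $Y\to\Spec(S\otimes S)$ from a smooth variety on which the ideal of the diagonal and all Fitting ideals of $Q$ become invertible.
The ideal of the diagonal becomes $\OO_Y(-F)$ for an effective divisor $F$.
Its generators $\delta z$, for $z\in U$, define a morphism
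$$
\varphi:Y\to\PP^r=\{\text{hyperplanes of }U\}.
$$
A matrix over a local domain all of whose determinantal ideals are principal has a Smith normal form.
Hence the annihilator of $Q_Y=Q\otimes_{S\otimes S}\OO_Y$ is $\OO_Y(-Z)$ for an effective divisor $Z$.
Let $\Sigma$ be the union of the finitely many prime divisors $E$ with $\ord_EZ>2j\ord_EF$.

\begin{claim*}
The set $\varphi(\Sigma)$ is not dense in $\PP^r$.
\end{claim*}

Suppose that a component $E$ of $\Sigma$ dominates $\PP^r$.
Put $a=\ord_EF$ and $\nu=\ord_EZ>2ja$.
Take an affine open set of $Y$ meeting $E$ on which $F=aE$ and $E$ is a smooth divisor $B=\Spec P$ with equation $t$.
By formal smoothness of $P$, the coordinate ring of this open set modulo $t^\nu$ is isomorphic to $P[t]/(t^\nu)$.
The two factors of $S\otimes S$ thus give homomorphisms $\gamma,\gamma':S\to P[t]/(t^\nu)$.
At the generic point of $E$, the tensor product of the two modules $N$ attached to $\gamma$ and $\gamma'$ in Lemma \ref{arc} is $Q_Y$, which is not killed by $t^{\nu-1}$.
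So both $\gamma$ and $\gamma'$ satisfy condition (a) of that lemma.

Let $z_1,\dots,z_{r+1}$ be a basis of $U$.
We have
$$
\gamma(z_q)-\gamma'(z_q)\equiv t^au_q\pmod{t^{a+1}},
$$
where $u_q\in P$ and $\varphi|_B=(u_1:\dots:u_{r+1})$.
By generic smoothness, there are a closed point $b\in B$ and derivations $\xi_1,\dots,\xi_r$ of $P$ such that the matrix $(\xi_pu_q(b))$ has rank $r$.
Consider the matrices $J=(\xi_p\gamma(z_q)(b))$ and $J'=(\xi_p\gamma'(z_q)(b))$ over $\CC[t]/(t^\nu)$.
Modulo $t^{a+1}$, the image of $J-J'$ needs $r=4j-1$ generators.
It is contained in the sum of the images of $J$ and $J'$, and over $\CC[t]/(t^{a+1})$ a submodule needs no more generators than the ambient module.
Hence one of the two images, say that of $J$, needs at least $2j$ generators.
This says that at least $2j$ elementary divisors of $J$ divide $t^a$.
So some minor of $J$ of size $2j$ divides $t^{2ja}$, and it is nonzero because $2ja<\nu$.
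Thus $\gamma$ satisfies condition (b) as well.
Lemma \ref{arc} gives $\opp(R)\ge j$, a contradiction, and the claim follows.

Let $H$ be a hyperplane of $U$ outside the closure of $\varphi(\Sigma)$, let $y\in U$, and put $Q'=Q/(\delta H)$.
At a point of $\Sigma$, the $\delta z$ with $z\in H$ generate $\OO_Y(-F)$, so $\delta y$ vanishes in $Q'\otimes_{S\otimes S}\OO_Y$.
Outside $\Sigma$ we have $2jF\ge Z$, so $(\delta y)^{2j}$ vanishes already in $Q_Y$.
Therefore $(\delta y)^{2j}$ is zero in $Q'\otimes_{S\otimes S}\OO_Y$ everywhere.
The polynomial ring $S\otimes S$ has $8j$ variables, and Lemma \ref{split}(2) shows that $(\delta y)^{2j(8j+1)}=0$ in $Q'$.
The ideal $(\delta U)Q'$ is generated by one such element $\delta y$, and $2j(8j+1)\le18j^2$.
Hence $(\delta U)^{18j^2}\subseteq(\delta H)$, and Lemma \ref{gen} yields the projection.
The last assertion holds since $4j-1\le5j$ and $18j^2\le(5j)^2$.
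\end{proof}

It remains to assemble these statements.

\begin{proof}[{\bf Proof of Theorem \ref{main}}]
Put $\kappa=\kappa(R)$.
The ring $R$ has a $(\kappa,\kappa^2)$-projection, so Proposition \ref{upper} gives
$$
\dim\db(R)<1152\,\kappa^2(\kappa+1)(\kappa+2)\le7000\,\kappa^4.
$$
As $\dim R\le\kappa$ and $\dim\dsg(R)\le\dim\db(R)$, both upper bounds follow.
By Lemma \ref{ghost} the number $\opp(R)$ is finite, and Proposition \ref{lower} gives $\kappa\le5(\opp(R)+1)$.
The lower bounds in (1) and (2) now follow from the two inequalities of Lemma \ref{ghost}.
\end{proof}

\begin{proof}[{\bf Proof of Corollary \ref{quot}}]
An $(r,m)$-projection of $R$ induces one of $R/I$.
Its tensor product with an $(r',m')$-projection of $R'$ is an $(r+r',m+m')$-projection of $R\otimes R'$.
Hence
$$
\kappa(R/I)\le\kappa(R),\qquad\kappa(R\otimes R')\le\kappa(R)+\kappa(R').
$$
All three assertions follow from Theorem \ref{main}, with $c=7000\cdot5^4$.
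\end{proof}

\begin{proof}[{\bf Proof of Corollary \ref{fam}}]
The first inequality is in Lemma \ref{ghost}.
The second follows from Theorem \ref{main}(1) and the inequality $\kappa(R)\le5(\opp(R)+1)$ of Proposition \ref{lower}.
\end{proof}

\begin{proof}[{\bf Proof of Corollary \ref{loc}}]
An ideal $I$ as in (2) exists by \cite[Theorem 1.1]{DT}.
Let $\mathbf{x}$ be a system of parameters generating a reduction of $I$, and put $A=R/(\mathbf{x})$, an algebra of length $\e(I)$.
Every object of $\dsg(R)$ is a shift of a maximal Cohen-Macaulay module $M$.
By \cite[Propositions 2.3 and 2.5]{DT}, such a module is a direct summand in $\dsg(R)$ of the Koszul complex $\K(\mathbf{x};M)\cong M/\mathbf{x}M$.
Hence $\dim\dsg(R)\le\dim\db(A)$.

(1) The ring $A$ is a quotient of some $R/\m^n$, so $\kappa(A)\le\kappa(R)$, and Theorem \ref{main}(1) gives the upper bound.
If $R$ is Gorenstein, put $j=\max\{\dim R,\dim\dsg(R)\}+1$.
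Lemma \ref{ghost} and Proposition \ref{lower} show that $\kappa(R/\m^n)\le5j$ for every $n$.

(2) We use a count of monomials in the spirit of Eakin and Sathaye \cite{ES}.
Put $s=\lfloor2\log_2\e(I)\rfloor+1$, and write $A$ as a quotient of $\Sym W$ with $\dim W>s$.
For a subspace $U\subseteq W$ of dimension $s+1$ we have
$$
\dim_\CC\Sym^sU=\binom{2s}{s}\ge2^s>\dim_\CC(A\otimes A).
$$
So some nonzero form $f\in\Sym^sU$ is killed by the homomorphism $\Sym U\to A\otimes A$ sending $z$ to $\delta z$.
For a general hyperplane $H\subset U$ and $y\in U\setminus H$, the form $f$ is congruent modulo $H$ to a nonzero multiple of $y^s$.
Hence $(\delta U)^s\subseteq(\delta H)$, and $A$ has an $(s,s)$-projection by Lemma \ref{gen}.
Proposition \ref{upper} gives $\dim\db(A)\le7000\,s^3$.
\end{proof}

\begin{thebibliography}{MMRS}
\bibitem[A]{A}
{\sc K. Aoki}, Quasiexcellence implies strong generation, {\em J. Reine Angew. Math.} {\bf 780} (2021), 133--138.
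\bibitem[BFK]{BFK}
{\sc M. Ballard; D. Favero; L. Katzarkov}, Orlov spectra: bounds and gaps, {\em Invent. Math.} {\bf 189} (2012), 359--430.
\bibitem[BIKO]{BIKO}
{\sc P. A. Bergh; S. B. Iyengar; H. Krause; S. Oppermann}, Dimensions of triangulated categories via Koszul objects, {\em Math. Z.} {\bf 265} (2010), 849--864.
\bibitem[BV]{BV}
{\sc A. Bondal; M. Van den Bergh}, Generators and representability of functors in commutative and noncommutative geometry, {\em Mosc. Math. J.} {\bf 3} (2003), 1--36.
\bibitem[B]{B}
{\sc R.-O. Buchweitz}, {\em Maximal Cohen-Macaulay modules and Tate cohomology}, Math. Surveys Monogr. {\bf 262}, Amer. Math. Soc., 2021.
\bibitem[DT]{DT}
{\sc H. Dao; R. Takahashi}, Upper bounds for dimensions of singularity categories, \texttt{arXiv:1203.1683} (numbering as in the 2012 preprint).
\bibitem[DM]{DM}
{\sc S. Dey; Y. Mifune}, Upper bounds for dimensions of singularity categories and their annihilators, \texttt{arXiv:2408.12206}.
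\bibitem[ES]{ES}
{\sc P. Eakin; A. Sathaye}, Prestable ideals, {\em J. Algebra} {\bf 41} (1976), 439--454.
\bibitem[ET]{ET}
{\sc \"O. Esentepe; R. Takahashi}, Annihilators and decompositions of singularity categories, \texttt{arXiv:2306.13223}.
\bibitem[KL]{KL}
{\sc A. Kuznetsov; V. A. Lunts}, Categorical resolutions of irrational singularities, {\em Int. Math. Res. Not.} (2015), 4536--4625.
\bibitem[LO]{LO}
{\sc P. Lank; N. Olander}, Approximation by perfect complexes detects Rouquier dimension, \texttt{arXiv:2401.10146}.
\bibitem[L]{L}
{\sc J. Liu}, Annihilators and dimensions of the singularity category, \texttt{arXiv:2202.09584}.
\bibitem[MMRS]{MMRS}
{\sc L. Ma; P. M. McDonald; Rebecca R.G.; K. Schwede}, The Brian\c{c}on-Skoda theorem for pseudo-rational and Du Bois singularities and uniformity in excellent rings, \texttt{arXiv:2510.11540}.
\bibitem[Ma]{Ma}
{\sc H. Matsumura}, {\em Commutative ring theory}, Cambridge Stud. Adv. Math. {\bf 8}, Cambridge University Press, 1986.
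\bibitem[Mi]{Mi}
{\sc Y. Mifune}, A lower bound for the Rouquier dimension of derived categories over commutative rings, \texttt{arXiv:2606.31246}.
\bibitem[N]{N}
{\sc A. Neeman}, Strong generators in $\mathbf{D}^{\rm perf}(X)$ and $\mathbf{D}^b_{\rm coh}(X)$, {\em Ann. of Math. (2)} {\bf 193} (2021), 689--732.
\bibitem[O]{O}
{\sc S. Oppermann}, Lower bounds for Auslander's representation dimension, {\em Duke Math. J.} {\bf 148} (2009), 211--249.
\bibitem[R]{R}
{\sc R. Rouquier}, Dimensions of triangulated categories, {\em J. K-Theory} {\bf 1} (2008), 193--256.
\bibitem[T]{T}
{\sc B. Teissier}, Vari\'et\'es polaires II, {\em Algebraic geometry (La R\'abida, 1981)}, Lecture Notes in Math. {\bf 961}, Springer, 1982, 314--491.
\end{thebibliography}
\end{document}
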